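\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Cont}{Cont}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short martingale proof of the multi-point estimate for SLE curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bound of Rezaei and Zhan on the probability that a chordal $SLE_\kappa$ curve, $\kappa<8$, comes close to each of $n$ points of the closed upper half plane. The bound implies that natural length has moments of all orders. The proof multiplies $n$ one-point martingales, modified so that the covariations of their logarithms are bounded by a constant. Beyond the existence of the curve, it uses only the Loewner equation, Koebe's $1/4$ theorem and It\^o's formula.
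\end{abstract}

\section{Introduction}

The chordal Schramm--Loewner evolution $SLE_\kappa$ \cite{Sch} is a random curve $\gamma$ from $0$ to $\infty$ in the closure of the upper half plane $\HH$. For $\kappa<8$ its dimension is $d=1+\kappa/8$ \cite{Bf}. Its natural parametrization, the analogue of the number of steps of a lattice path, was introduced by Lawler and Sheffield \cite{LS}. Lawler and Rezaei \cite{LR} identified it with the Minkowski content
\begin{equation}\label{cont}
\Cont_d(S)=\lim_{r\downarrow0}r^{d-2}\Area\{z:\dist(z,S)\le r\}
\end{equation}
of the arcs $S$ of the curve. For a set for which the limit fails to exist, we read $\lim$ as $\liminf$.

The $n$-th moment of the content is controlled by the probability that $\gamma$ meets $n$ small discs. For one disc, this probability was estimated by Beffara \cite{Bf} in the interior and by Alberts and Kozdron \cite{AK} on the boundary. Two discs are considerably harder, because the curve may travel between them many times. Beffara's two-point estimate was reproved by Lawler and Werness \cite{LW} and made sharp by Lawler and Rezaei \cite{LR2}. Rezaei and Zhan \cite{RZ} settled the case of general $n$. Our purpose is to give a simpler proof of their theorem.

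Fix $\kappa\in(0,8)$ and put
\[
d=1+\frac\kappa8,\qquad \alpha=\frac8\kappa-1,\qquad \beta=\frac\kappa8,\qquad\text{so that}\quad 2-d=1-\beta=\alpha\beta\in(0,1).
\]
The constants $C,c_0,c_1,c_2$, and those implied by $\lesssim$, $\gtrsim$ and $\asymp$, are positive and depend on $\kappa$ alone. For $y\ge0$ and $r>0$ let
\[
P_y(r)=r^{2-d}(r\vee y)^{\alpha-(2-d)}.
\]
This function is jointly continuous and increases with $r$. For all $r,r'>0$,
\begin{equation}\label{P}
\Big(1\wedge\frac r{r'}\Big)^{\alpha}\le 1\wedge\frac{P_y(r)}{P_y(r')}\le\Big(1\wedge\frac r{r'}\Big)^{2-d}.
\end{equation}
The following are Theorems 1.1 and 1.2 of \cite{RZ}. The constant in the first is stated there as an unspecified $C_n$.

\begin{Theorem}\label{main}
Let $z_0=0,z_1,\dots,z_n\in\overline\HH$ be distinct. For $1\le k\le n$ put $y_k=\Imm z_k$ and $l_k=\min_{0\le j<k}|z_k-z_j|$. Then for all $r_1,\dots,r_n>0$,
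\[
\PP[\dist(z_k,\gamma)\le r_k,\ 1\le k\le n]\le e^{Cn^4}\prod_{k=1}^n\frac{P_{y_k}(r_k\wedge l_k)}{P_{y_k}(l_k)}.
\]
\end{Theorem}

\begin{Theorem}\label{moments}
For every bounded $D\subset\HH$ and every $n\in\N$, $\EE[\Cont_d(\gamma\cap D)^n]<\infty$.
\end{Theorem}

To prove Theorem \ref{main} we attach to each $z_k$ a positive local martingale that must become large if the curve comes near $z_k$. We arrange that the covariations of their logarithms are bounded by a deterministic constant. The product of the $n$ processes is then at most a constant times a single positive local martingale, and Markov's inequality finishes the proof.

\medskip
\no{\bf Remarks.}
\begin{enumerate}
\item The proof in \cite{RZ} takes the interior and boundary one-point estimates as input. It follows crosscuts of the slit domain to show that each return to a point has a cost, and then sums over the orders in which the curve can visit a family of circles. We know of no other method for general $n$ in the literature; the extensions in \cite{RZ2,MZ} follow the same strategy. The proof below has no crosscuts, extremal length, families of circles or sums over orders. It does not assume the one-point estimates, which come out as the case $n=1$.

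\item The closest earlier argument is that of Schramm and Zhou \cite{SZ}. They treat two boundary points by multiplying two one-point martingales by an explicit correction, and they raise the hope of simplifying Beffara's proof along such lines. Deterministic control of covariations is also familiar from the coupling of $SLE$ with the Gaussian free field \cite{SS}, where a covariation equals a decrement of the Dirichlet Green's function. That identity suggested our approach, although we do not use it.

\item Several ingredients are classical. The local martingale $M$ in \eqref{M} goes back to Rohde and Schramm \cite{RS}. The process $A$ in \eqref{A} combines Skorokhod's reflection formula with an exponential functional of Brownian motion of the kind studied by Dufresne \cite{Du}. The function in Lemma \ref{mart} is in the spirit of the Az\'ema--Yor martingales \cite{AY}. Lemma \ref{sep} is a standard computation with the quasihyperbolic metric of Gehring and Palka \cite{GP}.

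\item Lower bounds matching Theorem \ref{main}, and the existence of the multi-point Green's function, are proved in \cite{RZ2}. Zhan \cite{Zh} has recently strengthened Theorem \ref{moments} to sharp exponential integrability. That work starts from a tail estimate for spatial integrals of the stopped martingale $M$ and from the $L^2$ theory of \cite{LR}. It concerns the total content of a set rather than visits to prescribed points.
\end{enumerate}

Section \ref{prelim} recalls the Loewner flow and proves two deterministic estimates for it. Section \ref{lemmas} contains the three main lemmas, and Section \ref{proofs} deduces the theorems.

\section{Preliminaries}\label{prelim}

\subsection{Definition of $SLE$}

See \cite{Law} for the facts about the Loewner flow listed here. Let $B$ be a standard Brownian motion. For $z\in\C\setminus\{0\}$ solve
\[
\pa_tg_t(z)=\frac2{Z_t(z)},\qquad Z_t(z)=g_t(z)-\sqrt\kappa B_t,\qquad g_0(z)=z,
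\]
on the maximal interval $[0,T_z)$. If $T_z<\infty$, then $Z_t(z)\to0$ as $t\uparrow T_z$. Put $T_0=0$ and $K_t=\{z\in\C:T_z\le t\}$. This compact set is the closure of the usual hull together with its mirror image in $\R$ (and $K_0=\{0\}$). The map $Z_t$ is conformal on $\C\setminus K_t$, commutes with conjugation, omits $0$, and sends $H_t=\HH\setminus K_t$ onto $\HH$. Hence
\[
Z_t(\C\setminus K_t)=\C\setminus J_t,\qquad\text{where } J_t \text{ is closed and } 0\in J_t\subset\R.
\]

Rohde and Schramm \cite{RS} proved that almost surely $\gamma(t)=\lim_{h\downarrow0}Z_t^{-1}(ih)$ exists for all $t$ and is continuous, and that $H_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$. This is the $SLE_\kappa$ curve. In particular $\gamma[0,t]\subset K_t$ and $\gamma[t,\infty)\subset\overline{H_t}$.

Write $\delta_t(z)=\dist(z,K_t)$. If $z\in\HH$ and $T_z<\infty$, then every segment from $z$ to $H_{T_z}$ meets $\gamma[0,T_z]$, so the curve gets no closer to $z$ after time $T_z$. Therefore, by the continuity of $\gamma$,
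\begin{equation}\label{before}
\inf_{t<T_z}\delta_t(z)\le\dist(z,\gamma),\qquad z\in\HH.
\end{equation}

\subsection{The one-point martingale}

Fix $z\in\HH$ and let $y=\Imm z$. For $t<T_z$ write $Z_t=Z_t(z)$ and $\delta_t=\delta_t(z)$, and let $v_t$ and $w_t$ be the real and imaginary parts of $u_t=1/Z_t$. Define
\begin{equation}\label{M}
p_t=\frac{|g_t'(z)|}{|Z_t|},\qquad \Upsilon_t=\frac{\Imm Z_t}{|g_t'(z)|},\qquad M_t=p_t^\alpha\Big(\frac{\Upsilon_t}y\Big)^{\alpha-(2-d)}.
\end{equation}
We often drop the time index, and $\int_0^t f$ denotes an integral with respect to time. The Loewner equation and It\^o's formula give
\begin{equation}\label{ito}
d\log\Upsilon=-4w^2\,dt,\qquad d\log p=\sqrt\kappa\,v\,dB-4(1-\beta)(v^2-w^2)\,dt.
\end{equation}
Since $\alpha-(2-d)=\alpha(1-\beta)$ and $4\alpha(1-\beta)=\kappa\alpha^2/2$, it follows that
\begin{equation}\label{dM}
dM=\alpha\sqrt\kappa\,vM\,dB,\qquad M_0=|z|^{-\alpha}=1/P_y(|z|).
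\end{equation}

\subsection{Estimates}

Let $f$ be a conformal map between proper subdomains $U$ and $U'$ of $\C$. Koebe's $1/4$ theorem, applied to $f$ and to $f^{-1}$, gives
\begin{equation}\label{koebe}
\frac14\le\frac{|f'(z)|\dist(z,\pa U)}{\dist(f(z),\pa U')}\le4,\qquad z\in U.
\end{equation}
Put $s_t=\dist(Z_t,J_t)/|Z_t|\le1$. Taking $U=\C\setminus K_t$ in \eqref{koebe} gives $\delta_tp_t\asymp s_t$, and taking $U=H_t$ gives $\Upsilon_t\asymp\delta_t\wedge y$. Consequently
\begin{equation}\label{size}
\Big(\frac{\Upsilon_t}y\Big)^{\alpha-(2-d)}\asymp\frac{\delta_t^\alpha}{P_y(\delta_t)},\qquad M_t\asymp\frac{s_t^\alpha}{P_y(\delta_t)}.
\end{equation}

The first estimate says that the hull cannot approach $z$ without this being registered by $p$.

\begin{Lemma}\label{dist}
For $t<T_z$,
\[
\frac1{\delta_t}\le2\max_{[0,t]}p+4\int_0^tp\,|u|^2.
\]
\end{Lemma}

\begin{proof}
Choose $\zeta\in K_t$ with $|\zeta-z|=\delta_t$. If $\zeta=0$, then $1/\delta_t=p_0$. Otherwise let $\sigma$ be the first time at which $|Z(\zeta)-Z|\ge|Z|/2$. Since $Z(\zeta)\to0$ at time $T_\zeta\le t<T_z$, we have $\sigma<T_\zeta$. By the Loewner equation, on $[0,\sigma]$,
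\[
\eta:=\frac{g'(z)}{Z(\zeta)-Z}\qquad\text{has time derivative}\qquad \dot\eta=-\frac{2g'(z)}{Z^2\,Z(\zeta)}.
\]
Before time $\sigma$ we have $|Z(\zeta)|\ge|Z|/2$, and so $|\dot\eta|\le4p|u|^2$. The lemma follows because $|\eta_0|=1/\delta_t$ and $|\eta_\sigma|\le2p_\sigma$.
\end{proof}

When several points $z_j\in\HH$ are considered at a common time, a subscript $j$ refers to the point rather than to time. Thus $Z_j=Z_t(z_j)$, $\delta_j=\delta_t(z_j)$, and so on; also $P_j=P_{\Imm z_j}$.

\begin{Lemma}\label{sep}
Let $z_1,z_2\in H_t$ be distinct, let $\ell=|z_1-z_2|$, and let $\omega=\min\{|u_1/u_2|,|u_2/u_1|\}$. Then
\[
s_1s_2\,\omega\lesssim\Big(1\wedge\frac{\delta_1}\ell\Big)^{1/4}.
\]
\end{Lemma}

\begin{proof}
Let $R=|Z_1|\vee|Z_2|$ and $\Delta_j=\dist(Z_j,J_t)\le R$, so that $s_1s_2\omega=\Delta_1\Delta_2/R^2\le1$. Let $\Gamma$ be the polygonal path with successive vertices $Z_1$, $Z_1+iR$, $Z_2+iR$, $Z_2$. Since $J_t\subset\R$, we have $\dist(Z_j+ih,J_t)\ge\Delta_j\vee h$ for $h\ge0$. The middle side has length at most $2R$ and lies at height at least $R$. Hence
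\[
\int_\Gamma\frac{|d\xi|}{\dist(\xi,J_t)}\le2+\sum_{j=1}^2\int_0^R\frac{dh}{\Delta_j\vee h}=4+\log\frac1{s_1s_2\omega}.
\]
The preimage $\Gamma'$ of $\Gamma$ under the map $Z_t$ runs from $z_1$ to $z_2$. After arc length $h$, its distance to $K_t$ is at most $\delta_1+h$. By \eqref{koebe},
\[
\log\frac\ell{\delta_1}\le\int_0^\ell\frac{dh}{\delta_1+h}\le\int_{\Gamma'}\frac{|d\zeta|}{\dist(\zeta,K_t)}\le4\int_\Gamma\frac{|d\xi|}{\dist(\xi,J_t)}.
\]
Together the two displays give $s_1s_2\omega\le e^4(\delta_1/\ell)^{1/4}$.
\end{proof}

\section{Main Lemmas}\label{lemmas}

By \eqref{size}, $M$ need not be large when the curve is near $z$, because $s$ may be small. We therefore measure the progress of the curve towards $z$ by a larger process. Given a constant $A_0\ge M_0$, define the \emph{level} $A_t$ of $z$, for $t<T_z$, by
\begin{equation}\label{A}
A_t^\beta=I_t+\max\Big\{A_0^\beta,\ \max_{[0,t]}\,(M^\beta-I)\Big\},\qquad I_t=\int_0^tM^\beta v^2.
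\end{equation}
The level is adapted, continuous and nondecreasing, with $A\ge M$ and $A^\beta\ge I$. Put
\[
x_t=M_t/A_t\in(0,1].
\]
The outer maximum in \eqref{A} grows only when $A=M$. Thus
\begin{equation}\label{dA}
dA=\beta^{-1}Ax^\beta v^2\,dt+dL,
\end{equation}
where $L$ is continuous and nondecreasing, and $dL$ is carried by $\{t:x_t=1\}$.

We also fix the weight
\[
\phi(\theta)=(\theta+\theta^{-1})^{-\nu},\qquad\theta>0,\qquad\text{where }\nu=\beta^2/48.
\]
It satisfies $\phi\le1$, $\phi(1)\ge1/2$, $|\theta\phi'(\theta)|\le\phi(\theta)$ and $\phi(\theta)\asymp(\theta\wedge\theta^{-1})^\nu$.

\begin{Lemma}\label{level}
For all $t<T_z$ and $\lambda>0$,
\[
{\rm(i)}\ \int_0^tM^\beta|u|^2\lesssim A_t^\beta,\qquad
{\rm(ii)}\ A_t\ge\frac{c_0}{P_y(\delta_t)},\qquad
{\rm(iii)}\ \int_0^{T_z}\phi(A/\lambda)\,x^\beta|u|^2\lesssim1.
\]
\end{Lemma}

\begin{proof}
(i) As $I_t\le A_t^\beta$, it is enough to bound $\int_0^tM^\beta w^2$. Let $\sigma$ be the last time in $[0,t]$ at which $|w|\ge|v|$, with $\sigma=0$ if there is none. The integral over $[\sigma,t]$ is at most $I_t$. Next, by \eqref{M},
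\[
M=Q\,(|w|/|u|)^\alpha,\qquad\text{where }Q=y^{-\alpha}(\Upsilon/y)^{d-2},
\]
and by \eqref{ito} the time derivative of $Q^\beta$ is $4\beta(2-d)Q^\beta w^2$. If $\sigma>0$, then $Q_\sigma\le2^{\alpha/2}M_\sigma$, and therefore
\[
\int_0^\sigma M^\beta w^2\le\int_0^\sigma Q^\beta w^2\lesssim Q_\sigma^\beta\lesssim M_\sigma^\beta\le A_t^\beta.
\]

(ii) Fix $t$. Since $\delta$ and $\Upsilon$ are nonincreasing, throughout $[0,t]$ we have $\delta_tp\le4$ by \eqref{koebe}, and $(\delta_tp)^\alpha\lesssim P_y(\delta_t)M$ by \eqref{M} and \eqref{size}. As $\alpha\beta<1$, it follows that
\[
\delta_tp\lesssim(\delta_tp)^{\alpha\beta}\lesssim P_y(\delta_t)^\beta M^\beta\quad\text{on }[0,t].
\]
Multiply the inequality of Lemma \ref{dist} by $\delta_t$ and use (i):
\[
1\lesssim P_y(\delta_t)^\beta\Big(\max_{[0,t]}M^\beta+\int_0^tM^\beta|u|^2\Big)\lesssim P_y(\delta_t)^\beta A_t^\beta.
\]

(iii) For $m\in\Z$, consider the time interval on which $2^m\le A/\lambda<2^{m+1}$. By (i), the integral of $x^\beta|u|^2$ over it is $\lesssim1$, and on it $\phi(A/\lambda)\lesssim2^{-\nu|m|}$. Now sum over $m$.
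\end{proof}

For an adapted process $b$, write $\cE_t(b)=\exp\big(\int_0^tb\,dB-\frac12\int_0^tb^2\big)$.

\begin{Lemma}\label{mart}
Let $\lambda_1,\dots,\lambda_n>0$ and $\eps(a)=\sum_{j=1}^n\phi(a/\lambda_j)$. There is a continuous adapted process $b$ on $[0,T_z)$ such that
\[
\cE_t(b)\gtrsim\frac{\eps(A_t)}{n}\cdot\frac{A_t}{A_0}\qquad\text{and}\qquad|b_t|\lesssim\frac{n}{\eps(A_t)}\,x_t^\beta|u_t|.
\]
\end{Lemma}

\no{\bf Discussion.} Compare $\cE(b)$ with $M/M_0=\cE(\alpha\sqrt\kappa\,v)$. The new process is large as soon as the level reaches a large $\lambda_j$, even if $M$ is small at that moment. Its volatility also carries the factor $x^\beta$, so it hardly moves while $M$ is far below the level. The price is the factor $1/\eps$. This is only a small power of a ratio of levels, and Lemma \ref{pair} will absorb it.

\begin{proof}
We have $\eps\le n$, $|a\eps'(a)|\le\eps(a)$ and $\int_0^\infty\eps(\rho)\,d\rho/\rho\lesssim n$. Define $c_1$ by $\frac12\kappa\alpha^2\beta^2(1-\beta)c_1=3$. Then choose $c_2$ so large that
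\[
\psi(x):=2+2c_1x^\beta-c_2x\quad\text{satisfies}\quad\psi\le3\text{ on }[0,1]\quad\text{and}\quad\psi(1)\le0.
\]
For $m,a>0$ let
\[
F(m,a)=\eps(a)\big(a+c_1a^{1-\beta}m^\beta\big)+c_2\,m\int_a^\infty\eps(\rho)\,\frac{d\rho}\rho.
\]
When $x=m/a\le1$, we have $a\,\eps(a)\le F\lesssim na$, and differentiation gives
\[
\pa_aF\le\eps(a)\psi(x),\qquad 0\le m\,\pa_mF\lesssim n\,ax^\beta,\qquad
\tfrac12\kappa\alpha^2m^2\,\pa_m^2F=-3\beta^{-1}\eps(a)\,ax^\beta.
\]
Put $F_t=F(M_t,A_t)$ and $b=\alpha\sqrt\kappa\,vM\,\pa_mF/F$, with $F$ and its derivatives evaluated at $(M,A)$. This $b$ satisfies the stated bound. By \eqref{dM}, \eqref{dA} and It\^o's formula,
\[
dF_t=F_t\,b\,dB+\beta^{-1}Ax^\beta v^2\big(\pa_aF-3\eps(A)\big)\,dt+\pa_aF\,dL.
\]
The second term is nonpositive because $\psi\le3$. The third is nonpositive because $dL$ is carried by $\{x=1\}$ and $\psi(1)\le0$. Applying It\^o's formula to $\log F_t$, we obtain $F_t\le F_0\,\cE_t(b)$. Finally, $F_t\ge A_t\eps(A_t)$ and $F_0\lesssim nA_0$.
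\end{proof}

The last lemma bounds the product of two such volatilities by the integrands of Lemma \ref{level}(iii).

\begin{Lemma}\label{pair}
Let $z_1,z_2\in H_t$ be distinct points with levels $A_1,A_2$ at time $t$. Put $\ell=|z_1-z_2|$ and $\theta_j=A_jP_j(\ell)$. If $\theta_2\ge1$, then
\[
\frac{x_1^\beta|u_1|}{\phi(\theta_1)}\cdot\frac{x_2^\beta|u_2|}{\phi(\theta_2)}\lesssim\phi(\theta_1)\,x_1^\beta|u_1|^2+\phi(\theta_2)\,x_2^\beta|u_2|^2.
\]
\end{Lemma}

\begin{proof}
Let $\omega$ be as in Lemma \ref{sep}, and put
\[
X=x_1x_2\,\omega^\alpha,\qquad q=\frac{(x_1x_2)^\beta|u_1u_2|}{x_1^\beta|u_1|^2+x_2^\beta|u_2|^2}.
\]
As $\phi\le1$, it suffices to show that $q\lesssim\phi(\theta_1)^2\phi(\theta_2)^2$. Keeping in the denominator only the term with the larger $|u_j|$, we get $q\le\omega$. The arithmetic--geometric mean inequality gives $q^2\le(x_1x_2)^\beta$. Since $\omega\le\omega^{\alpha\beta}$, these two bounds give
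\begin{equation}\label{q}
q^3\le X^\beta.
\end{equation}

By \eqref{size}, $x_j\asymp s_j^\alpha/(A_jP_j(\delta_j))$, and by Lemma \ref{level}(ii) the denominator is at least $c_0$. So Lemma \ref{sep} and \eqref{P} give
\[
X\lesssim\frac{(s_1s_2\omega)^\alpha}{(A_1P_1(\delta_1))^{1/4}}\lesssim\Big(\frac{(1\wedge(\delta_1/\ell))^\alpha}{A_1P_1(\delta_1)}\Big)^{1/4}\le\theta_1^{-1/4}.
\]
In the same way $X\lesssim\theta_2^{-1/4}$. We also need a bound for small $\theta_1$. Using in turn $\theta_2\ge1$, \eqref{P}, $\delta_1\le\delta_2+\ell$, \eqref{P} again, and Lemma \ref{level}(ii), we find
\[
X\le x_2\lesssim1\wedge\frac{P_2(\ell)}{P_2(\delta_2)}\le\Big(1\wedge\frac\ell{\delta_2}\Big)^{\alpha\beta}\lesssim\Big(1\wedge\frac\ell{\delta_1}\Big)^{\alpha\beta}\le\Big(\frac{P_1(\ell)}{P_1(\delta_1)}\Big)^\beta\lesssim\theta_1^\beta.
\]
With $\mu_j=\theta_j\wedge\theta_j^{-1}$, the three bounds show that $X\lesssim\mu_j^{\beta/4}$ for $j=1,2$. Hence $X\lesssim(\mu_1\mu_2)^{\beta/8}$, and \eqref{q} yields $q\lesssim(\mu_1\mu_2)^{\beta^2/24}\asymp\phi(\theta_1)^2\phi(\theta_2)^2$.
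\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $z_1,\dots,z_n\in\HH$. The general case follows by using the points $z_k+ih$ and the radii $r_k+h$, $1\le k\le n$, and letting $h\downarrow0$.

Start the level of $z_k$ at $A_k(0)=1/P_k(l_k)$. This is allowed by \eqref{dM}, because $l_k\le|z_k|$. For $1\le j,k\le n$ put
\[
\lambda_{kj}=\frac1{P_k(|z_k-z_j|)}\quad(j\ne k),\qquad
\lambda_{kk}=\frac1{P_k(l_k)}\vee\frac{c_0}{P_k(2r_k)}\gtrsim\frac1{P_k(r_k\wedge l_k)}.
\]
Let $\eps_k$ and $b_k$ be given by Lemma \ref{mart} for the point $z_k$ and the numbers $\lambda_{k1},\dots,\lambda_{kn}$.

Let $j<k$, and put $\theta_j=A_j/\lambda_{jk}$ and $\theta_k=A_k/\lambda_{kj}$. Then $\eps_j(A_j)\ge\phi(\theta_j)$ and $\eps_k(A_k)\ge\phi(\theta_k)$. Moreover $\theta_k\ge1$ at all times, because $l_k\le|z_k-z_j|$. Lemmas \ref{mart} and \ref{pair} give
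\[
|b_jb_k|\lesssim n^2\big(\phi(\theta_j)\,x_j^\beta|u_j|^2+\phi(\theta_k)\,x_k^\beta|u_k|^2\big),
\]
and so, by Lemma \ref{level}(iii),
\begin{equation}\label{cov}
\int_0^{T_{z_j}\wedge T_{z_k}}|b_jb_k|\le Cn^2.
\end{equation}

Let $\sigma_k$ be the first time $t<T_{z_k}$ at which $A_k=\lambda_{kk}$, with $\sigma_k=\infty$ if there is none. If $\dist(z_k,\gamma)\le r_k$, then by \eqref{before} we have $\delta_k\le2r_k$ at some time before $T_{z_k}$. At that time $A_k\ge\lambda_{kk}\ge A_k(0)$, by Lemma \ref{level}(ii) and the monotonicity of $A_k$. So $\sigma_k<\infty$ by continuity.

To localize, fix $N\in\N$ and let
\[
\tau_k=\sigma_k\wedge N\wedge\inf\{t<T_{z_k}:\Imm Z_t(z_k)\le1/N\},\qquad \tilde b_k=b_k\mathbf 1_{[0,\tau_k]}.
\]
Then $\tau_k<T_{z_k}$. The events $E_N=\{\tau_k=\sigma_k\text{ for all }k\}$ increase with $N$ to $\{\sigma_k<\infty\text{ for all }k\}$, which contains the event in the theorem. On $E_N$, Lemma \ref{mart} and $\eps_k(\lambda_{kk})\ge1/2$ give
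\[
\cE_N(\tilde b_k)=\cE_{\sigma_k}(b_k)\gtrsim\frac1n\cdot\frac{P_k(l_k)}{P_k(r_k\wedge l_k)},\qquad1\le k\le n.
\]
On the other hand, by \eqref{cov},
\[
\prod_{k=1}^n\cE_N(\tilde b_k)=\cE_N\Big(\sum_k\tilde b_k\Big)\exp\Big(\sum_{j<k}\int_0^N\tilde b_j\tilde b_k\Big)\le e^{Cn^4}\,\cE_N\Big(\sum_k\tilde b_k\Big).
\]
The process $\cE(\sum_k\tilde b_k)$ is a positive local martingale started at $1$, so its mean at time $N$ is at most $1$. By Markov's inequality,
\[
\PP[E_N]\le(Cn)^ne^{Cn^4}\prod_{k=1}^n\frac{P_k(r_k\wedge l_k)}{P_k(l_k)}.
\]
Let $N\to\infty$ and enlarge $C$.
\end{proof}

The passage to moments is the same as in \cite{RZ}; we include it for completeness.

\begin{proof}[Proof of Theorem \ref{moments}]
Take $R>1+\sup_{z\in D}|z|$, let $U=\{z\in\HH:|z|<R\}$, and put
\[
V_r=r^{d-2}\Area\{z\in U:\dist(z,\gamma)\le r\}.
\]
Reflecting a point of the lower half plane in $\R$ does not increase its distance to $\gamma\cap D$. Hence $\Cont_d(\gamma\cap D)\le2\liminf_{r\downarrow0}V_r$. The same bound holds if, as in \cite{RZ}, the content is computed from the part of the $r$-neighborhood of $\gamma$ that lies in $D$.

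By \eqref{P}, $P_{y_k}(r\wedge l_k)/P_{y_k}(l_k)\le(r/l_k)^{2-d}$. So Tonelli's theorem and Theorem \ref{main} give
\[
\EE[V_r^n]\le e^{Cn^4}\int_{U^n}\prod_{k=1}^nl_k^{d-2},
\]
where the integral is with respect to area in each of $z_1,\dots,z_n$. For fixed $z_1,\dots,z_{k-1}\in U$ we have $l_k^{d-2}\le\sum_{j=0}^{k-1}|z_k-z_j|^{d-2}$, whose integral over $z_k\in U$ is at most $2\pi k(2R)^d/d$. Integrating in the order $z_n,\dots,z_1$ bounds $\EE[V_r^n]$ uniformly in $r$. Fatou's lemma completes the proof.
\end{proof}

\end{document}
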